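# Discontinuity of the delay-induced transitions of the Kuramoto model in small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider identical Kuramoto oscillators with coupling $K$ and uniform time delay $\tau$. Simulations on small-world networks indicate that the delay drives discontinuous transitions, at which the collective frequency jumps upward. We derive two inequalities obeyed by stable phase-locked states on arbitrary networks, whatever their phase pattern. They show that, where the in-phase state loses stability, a band of frequencies carries no stable locked state. The width of the band is bounded below independently of the network size. This proves the discontinuity for every regular network, and for every Watts–Strogatz network of degree at least four with less than 5% of its edges rewired and $K\tau\ge0.2$. At large degree it holds for every rewiring probability, with an upward jump asymptotically at least $\min\{K,\pi/(2\tau)\}$. We also bound the coherence of noisy trajectories, and exclude attractors of any kind near synchrony just beyond the threshold in regular networks of degree at least five.

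## I. Introduction

Populations of coupled oscillators can settle into a common rhythm, and the Kuramoto model is the standard setting for asking how this depends on their connections [1,2]. In the small-world networks of Watts and Strogatz (WS) [3], even identical oscillators have many attractors, distinguished by their phase defects [4].

A transmission delay adds multistability and shifts the collective frequency [5,6]. The resulting transitions have been analyzed for all-to-all coupling [7–9]. On sparse networks, exact stability results concern special states. Earl and Strogatz showed that the in-phase state of frequency $\Omega$ is stable precisely when $K\cos\Omega\tau>0$ [10]. Later work treats twisted states on rings [11] and nearly identical synchronization in heterogeneous networks [12].

Ameli, Shahbazi, Karimian and Malakoutikhah [13] simulated the delayed model on a WS network with 1000 nodes, mean degree 10 and rewiring probability 0.03. They found two partially synchronized phases separated by a randomly locked phase, with an upward jump of the frequency at each transition. Later simulations found hysteresis [14], and similar transitions on rings [15]. To our knowledge, the discontinuity has not been proved for these networks. The instability of the in-phase state does not imply it, because one must also exclude every patterned state that could continue the branch. We do this without computing the patterns.

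The paper is arranged as follows. Section II derives the stability inequalities and a version for noisy dynamics. Section III applies them to the transitions, and Section IV concludes.

## II. The delayed Kuramoto model with normalized couplings

### A. Deterministic dynamics

Take an undirected network of $N$ nodes with adjacency matrix $a_{ij}\in\{0,1\}$, $a_{ii}=0$, and degrees $k_i\ge1$. The model of Ref. [13] is

$$
\dot\theta_i=\omega_0-\frac K{k_i}\sum_j a_{ij}\sin\psi_{ij},\qquad \psi_{ij}(t)=\theta_i(t)-\theta_j(t-\tau),\tag{1}
$$

with $K,\tau>0$. We put $\kappa=K\tau$. Averages over nodes are written $\langle\cdot\rangle$, and averages over ordered pairs of neighbors $\langle\cdot\rangle_e$. Global and local coherence are measured by

$$
r=|\langle e^{i\theta}\rangle|,\qquad \rho=\langle\cos(\theta_i-\theta_j)\rangle_e .
$$

The network enters through $\langle k^{-1}\rangle$ and

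$$
h=\frac{\langle|k-\langle k\rangle|\rangle}{\langle k\rangle},\qquad
\gamma=2\left(\frac{\langle k^2\rangle\langle k^{-1}\rangle}{\langle k\rangle^2}\right)^{1/3}.
$$

A regular network of degree $k$ has $h=0$ and $\gamma=2k^{-1/3}$.

A WS network starts from a ring of even degree $k$. With probability $p$, the far end of each clockwise edge is moved to a random node, avoiding loops and double edges. Let $q$ be the fraction of moved edges, which tends to $p$ as $N\to\infty$. Each move changes $\sum_i|k_i-k|$ by at most 2. Also $k_i\ge k/2$, so $k_i^{-1}-k^{-1}\le2\max(k-k_i,0)/k^2$. Hence every realization satisfies

$$
h\le q,\qquad \langle k^{-1}\rangle\le(1+h)/k.\tag{2}
$$

For $k\le N/10$ we also have $\gamma=O(k^{-1/3})$ in probability, for every $p$. Indeed, while all degrees are below $N/2$, a moved end lands on a given node with probability at most $3/N$. Apart from an event of exponentially small probability, $k_i-k$ is therefore dominated by a binomial variable of mean $3k/2$. So $\langle k^2\rangle$ has expectation $O(k^2)$.

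On a WS network a bound on $\rho$ also bounds $r$. The normalized adjacency matrix of the ring has eigenvalues $k^{-1}[\sin\frac{(k+1)\zeta}2/\sin\frac\zeta2-1]$, with $0\le\zeta\le\pi$. The ratio of sines is negative only for $\zeta>2\pi/(k+1)$, so all eigenvalues are at least $-\chi$, where $\chi=k^{-1}[1+1/\sin\frac{\pi}{k+1}]$. On the ring this gives $\rho\ge r^2-\chi(1-r^2)$. Rewiring changes $\rho$ by at most $2q$, so

$$
r^2\le\frac{\rho+2q+\chi}{1+\chi}.\tag{3}
$$

A perturbation $\delta\theta_i=v_i/\sqrt{k_i}$ of any trajectory obeys

$$
\dot v=-\Gamma v+Bv(t-\tau),\tag{4}
$$

where $\Gamma$ is diagonal and

$$
\Gamma_i=\frac K{k_i}\sum_ja_{ij}\cos\psi_{ij},\qquad B_{ij}=\frac{Ka_{ij}\cos\psi_{ij}}{\sqrt{k_ik_j}} .
$$

Let $L^2=K^2\max_ik_i^{-1}\sum_ja_{ij}\cos^2\psi_{ij}$. In the operator and Frobenius norms,

$$
\|\Gamma\|,\|B\|\le L,\qquad \|B\|_F^2\le NK^2\langle k^{-1}\rangle,\qquad \frac{\operatorname{tr}\Gamma}N\le K\langle\cos\psi\rangle_e+hL.\tag{5}
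$$

The first bound follows from the Cauchy–Schwarz inequality, which gives $(Bv)_i^2\le L^2\sum_ja_{ij}v_j^2/k_j$. The second uses $2/(k_ik_j)\le k_i^{-2}+k_j^{-2}$. The third uses $\langle k\Gamma\rangle/\langle k\rangle=K\langle\cos\psi\rangle_e$.

A locked state has the form $\theta_i=\Omega t+\phi_i$, so $\psi_{ij}=\Omega\tau+\phi_i-\phi_j$. Terms odd in $\phi_i-\phi_j$ cancel in edge averages, and therefore

$$
\Omega=\omega_0-K\rho\sin\Omega\tau,\qquad \langle\cos\psi\rangle_e=\rho\cos\Omega\tau.\tag{6}
$$

At every node the neighbor average of $\sin\psi_{ij}$ equals $(\omega_0-\Omega)/K$. Hence

$$
L\le Ky,\qquad y=\sqrt{1-(\Omega-\omega_0)^2/K^2}.\tag{7}
$$

We call the state *stable* if $f(\lambda)=\det(\lambda+\Gamma-Be^{-\lambda\tau})$ has no zero with $\operatorname{Re}\lambda>0$. Neutral states thus count as stable, and every other state has an exponentially growing mode. A stable state is *exponentially stable* if its only zero on the imaginary axis is a simple one at the origin.

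**Result 1.** *On every network and for all $K$, $\tau$ and $\omega_0$, a stable locked state satisfies*

$$
\rho\cos\Omega\tau\ge-\gamma.\tag{8}
$$

At large degree, this extends the necessity of the Earl–Strogatz condition to all locked states. The proof uses the harmonicity of $\ln|f|$, as in Bode's integral constraints on feedback [16].

*Proof.* Put $b_i^2=\sum_jB_{ij}^2$ and $m_i=(\Gamma_i^2+b_i^2)^{1/2}$. Since $B_{ii}=0$, Hadamard's determinant inequality gives, for $\operatorname{Re}\lambda>0$,

$$
|f(\lambda)|^2\le\prod_i\left(|\lambda+\Gamma_i|^2+b_i^2\right)\le\prod_i|\lambda+m_i|^2.\tag{9}
$$

By stability, $U(\lambda)=\sum_i\ln|\lambda+m_i|-\ln|f(\lambda)|$ is harmonic and nonnegative in the right half-plane. Harnack's inequality then says that $xU(x)$ is nondecreasing for real $x>0$. Its limit as $x\to\infty$ gives

$$
xU(x)\le\sum_i(m_i-\Gamma_i).\tag{10}
$$

For $x>K$, the function $Q(s)=\ln(1+s/x)-s/x+s^2/(2x^2)$ is increasing on $s>-x$, because $Q'(s)=s^2/[x^2(x+s)]$. The first inequality in (9) yields

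$$
\begin{aligned}
U(x)&\ge\sum_i\left[\ln\frac{x+m_i}{x+\Gamma_i}-\frac{b_i^2}{2(x-K)^2}\right]\\
&=\sum_i\left[\frac{m_i-\Gamma_i}x+Q(m_i)-Q(\Gamma_i)-\frac{b_i^2}{2x^2}-\frac{b_i^2}{2(x-K)^2}\right].
\end{aligned}
$$

Let $g_i=\max(-\Gamma_i,0)$. Since $m_i\ge|\Gamma_i|$,

$$
Q(m_i)-Q(\Gamma_i)\ge Q(g_i)-Q(-g_i)\ge\frac{2g_i^3}{3x^3}.
$$

Comparison with (10) at $x=2K$ gives $\sum_ig_i^3\le\frac{15}2K\|B\|_F^2$, so $\langle g^3\rangle\le8K^3\langle k^{-1}\rangle$. By (6) and Hölder's inequality,

$$
-K\rho\cos\Omega\tau\le\frac{\langle kg\rangle}{\langle k\rangle}\le\frac{(\langle k\rangle\langle k^2\rangle\langle g^3\rangle)^{1/3}}{\langle k\rangle}\le K\gamma.\qquad\square
$$

At moderate degree we need an error term that vanishes at the transition.

**Result 2.** *On every network, a stable locked state with $\kappa y\le0.16$ satisfies*

$$
\rho\cos\Omega\tau\ge-2\kappa\langle k^{-1}\rangle\cos^2\Omega\tau-hy.\tag{11}
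$$

*On a regular network, no locked state with $\kappa y\le0.16$ and $\cos\Omega\tau=0$ is exponentially stable.*

The hypothesis does not require weak coupling, because $y=0$ where the in-phase state loses stability. The proof follows the growth of $N$-dimensional volumes. It draws on the small-delay theory of Ryabov and Driver [17]. Phase volume in oscillator networks without delay is studied in Ref. [18].

*Proof.* For later use, let $\Gamma(t)$ be any continuous diagonal matrix and $B(t)$ any continuous matrix with zero diagonal, with $\tau\|\Gamma\|,\tau\|B\|\le0.16$. Let $X(t)$ be the matrix solution of (4) equal to the identity $I$ on $[-\tau,0]$. Put $\Lambda=\dot XX^{-1}$, which is zero for $t<0$. For $t\ge0$,

$$
\Lambda(t)=-\Gamma(t)+B(t)X(t-\tau)X(t)^{-1}.
$$

If $\tau\|\Lambda\|\le0.4$ up to time $t$, then $X(t)$ is invertible and Gronwall's inequality gives

$$
\|X(s)X(t)^{-1}-I\|\le e^{0.4(t-s)/\tau}-1,\qquad -\tau\le s\le t.\tag{12}
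$$

This implies $\tau\|\Lambda(t)\|\le0.16(1+e^{0.4})<0.4$. By continuity the bound persists for all time, and $\det X>0$.

Fix $t\ge\tau$ and let $E(s)=\exp\int_{t-\tau}^s\Gamma$. Integrating $(EX)'=EBX(s-\tau)$ gives

$$
X(t-\tau)=E(t)X(t)-\int_{t-\tau}^tE(s)B(s)X(s-\tau)\,ds.
$$

We insert this into $\operatorname{tr}\Lambda$. Since $E$ is diagonal, $\operatorname{tr}[B(t)E(t)]=0$. At $s=t-u\tau$ we have $\|E(s)-I\|\le e^{0.16(1-u)}-1$, while (12) bounds $\|X(s-\tau)X(t)^{-1}-I\|$ by $e^{0.4(1+u)}-1$. Therefore

$$
\frac d{dt}\ln\det X=-\operatorname{tr}\Gamma(t)-\tau\int_0^1\operatorname{tr}[B(t)B(t-u\tau)]\,du+R,\tag{13}
$$

$$
|R|\le\tau\int_0^1\left(e^{0.56+0.24u}-1\right)\|B(t)\|_F\|B(t-u\tau)\|_F\,du .
$$

The weight in the last integral has total mass $(e^{0.8}-e^{0.56})/0.24-1<0.98$.

By (5) and (7), this applies to a locked state with $\kappa y\le0.16$. Split its constant matrix $B$ into symmetric and antisymmetric parts $S$ and $A$. Then $\operatorname{tr}B^2=\|S\|_F^2-\|A\|_F^2$ and $\|B\|_F^2=\|S\|_F^2+\|A\|_F^2$.

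If $f$ has no zero in the open right half-plane, every solution of (4) is $O(e^{ct})$ for each $c>0$ [19]. So $\det X$ cannot grow exponentially, and (13) forces

$$
\operatorname{tr}\Gamma\ge-1.98\,\tau\|S\|_F^2+0.02\,\tau\|A\|_F^2.\tag{14}
$$

Here $S_{ij}=Ka_{ij}\cos\Omega\tau\cos(\phi_i-\phi_j)/\sqrt{k_ik_j}$, so $\|S\|_F^2\le NK^2\langle k^{-1}\rangle\cos^2\Omega\tau$. Equations (5)–(7) now give (11).

If $h=0$ and $\cos\Omega\tau=0$, then $S=0$ and $\operatorname{tr}\Gamma=0$, so (14) forces $A=0$. Then $\cos\psi_{ij}=0$ on every edge and $f(\lambda)=\lambda^N$, which has a multiple zero. $\square$

### B. Noisy dynamics

We now drop the assumption of locking and add to (1) independent Gaussian white noises with correlation $2D\delta(t-t')$, where $D\ge0$. The initial history is $\theta(t)=\phi+\vartheta(t)$ on $[-\tau,0]$, with $\vartheta$ fixed and continuous and the phases $\phi_i$ independent and uniform.

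**Result 3.** *If $\kappa\le0.16$, then with probability one*

$$
\liminf_{T\to\infty}\frac{\cos\omega_0\tau}T\int_0^T\rho(t)\,dt\ge-\left(h+\kappa+2\kappa\langle k^{-1}\rangle+\sqrt{2D\tau}\right).\tag{15}
$$

*Proof.* Fix the noise path. The map $\phi\mapsto\theta(T)$ is a $C^1$ map of the torus homotopic to the identity, with Jacobian $\det X(T)>0$. It has degree one, so the mean of $\det X(T)$ over $\phi$ is 1.

By Markov's inequality and the Borel–Cantelli lemma, almost every $\phi$ has $\det X(T)\le T^2$ for all large integers $T$. Integrating (13) and using the Cauchy–Schwarz inequality in time, we obtain

$$
\liminf_{T\to\infty}\frac1T\int_0^T\left(\operatorname{tr}\Gamma+2\tau\|B\|_F^2\right)dt\ge0.\tag{16}
$$

For $t\ge\tau$, write $\psi_{ij}=\theta_i(t)-\theta_j(t)+\omega_0\tau+d_j$. Then $\langle\cos\psi\rangle_e\le\rho\cos\omega_0\tau+\langle|d_j|\rangle_e$. Each $|d_j|$ is at most $\kappa$ plus the modulus of a noise increment of variance $2D\tau$. By the ergodic theorem, that modulus has time average at most $\sqrt{2D\tau}$. Inserting (5) with $L\le K$ into (16) gives (15). $\square$

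Thus, when $h$, $\kappa$ and $D\tau$ are small, the time-averaged $\rho$ is at most a small positive number wherever $\cos\omega_0\tau$ is negative and bounded away from zero. This covers chaotic and chimera-like trajectories as well.

## III. Effect of the time delay on the transitions

For the in-phase state, $\Gamma=cI$ and $\|B\|\le|c|$, with $c=K\cos\Omega\tau$. A zero of $f$ obeys $|\lambda+c|\le|c|e^{-\tau\operatorname{Re}\lambda}$, so the state is stable when $c\ge0$, as in Ref. [10].

Assume $\omega_0>K$, and put $\alpha_n=(n+\frac12)\pi$ and $\sigma=(-1)^n$. The coherent branches reach $c=0$ at the delays

$$
\tau_n=\frac{\alpha_n}{\omega_0-\sigma K},\qquad n=0,1,2,\dots
$$

We measure the distance past this threshold and the frequency shift by

$$
\epsilon=\sigma(\omega_0-\sigma K)(\tau-\tau_n),\qquad \nu=\sigma(\omega_0-\Omega)/K .
$$

The stable in-phase branch arrives at $(\epsilon,\nu)=(0,1)$ from $\epsilon<0$. Note that $y=\sqrt{1-\nu^2}$. For both signs of $\sigma$, a drop of $\nu$ with increasing $\epsilon$ is an upward jump of $\Omega$ with increasing $\tau$.

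**Result 4.** *Let $0\le\epsilon\le1$.*

*(i) On a regular network of degree $k$, every stable locked state with $(\epsilon,\nu)\ne(0,1)$ has*

$$
\nu\le\begin{cases}2\kappa/k,&\kappa\le0.16,\\[2pt]
\max\left\{0.32/k,\ \sqrt{1-(0.16/\kappa)^2}\right\},&\kappa>0.16.\end{cases}
$$

*(ii) Suppose $\langle k^{-1}\rangle\le0.3$, and let $\mu=\min\{0.16,\,0.8\kappa\}$. Every stable locked state with $\nu>0$ and $\kappa y\le\mu$ has*

$$
\kappa y\le3.2h\qquad\text{and}\qquad\epsilon\le2h^2/\kappa .
$$

*(iii) On every network, a stable locked state with $\nu>\max\{2\gamma/\kappa,\ 1-(\pi/2-\epsilon)/\kappa\}$ has*

$$
\nu>1-2\gamma/\kappa\qquad\text{and}\qquad\epsilon<2\gamma .
$$

*Proof.* Define

$$
\beta=\sigma(\Omega\tau-\alpha_n)=\epsilon+\kappa(1-\nu).\tag{17}
$$

Then $\cos\Omega\tau=-\sin\beta$, and (6) reads $\nu=\rho\cos\beta$. Suppose $\nu>0$ and $0\le\beta<\pi/2$. Then $\rho\sin\beta=\nu\tan\beta\ge\nu\beta$, and Result 1 gives

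$$
\nu\beta\le\gamma.\tag{18}
$$

Since $\nu\le\cos\beta$, we also have $\sin\beta\le y$, and so $\sin^2\beta\le y\beta$. If $\kappa y\le0.16$, Result 2 gives

$$
\left(\nu-2\kappa y\langle k^{-1}\rangle\right)\beta\le hy.\tag{19}
$$

For $\nu>0$ and $\kappa y\le0.16$, the condition on $\beta$ is automatic, because $0\le\beta\le\epsilon+\kappa y\le1.16$.

In (i), $h=0$ and $\beta>0$. So a state with $\kappa y\le0.16$ has $\nu\le2\kappa y/k$. Every other state has $\nu^2<1-(0.16/\kappa)^2$.

In (ii), $y\le0.8$, so $\nu\ge0.6$. Equation (19) implies

$$
(\nu-0.1)\left(\epsilon+\frac{\kappa y^2}{1+\nu}\right)\le hy .
$$

Hence $\kappa y\le h(1+\nu)/(\nu-0.1)\le3.2h$, and $\epsilon\le2hy-\kappa y^2/2\le2h^2/\kappa$.

In (iii), the hypothesis gives $\beta<\pi/2$. If $\nu\le1/2$, then $\beta\ge\kappa/2$, and (18) contradicts $\nu>2\gamma/\kappa$. So $\nu>1/2$ and $\beta<2\gamma$, which gives both claims by (17). $\square$

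Each part supplies an empty band of frequencies, and confines the states on its coherent side to small $\epsilon$. A system followed past the threshold must therefore either stop being locked or jump across the band. Equation (17) shows the mechanism. A loss of coherence lowers $\nu$, and the delay turns this into a further increase of the phase lag, which makes the coupling more repulsive.

On a regular network the jump occurs exactly at $\tau_n$, for every coupling strength. For $\kappa\le0.16$ it is at least $K(1-2\kappa/k)$.

On a WS network with $k\ge4$ and $q<0.05$, Eq. (2) gives $\langle k^{-1}\rangle<0.3$ and $h\le q$. If also $\kappa>4q$, then $3.2q<\mu$, and the band $3.2q<\kappa y\le\mu$, $\nu>0$, contains no stable locked state. Its width in frequency is at least

$$
K\,\frac{\mu^2-(3.2q)^2}{2\kappa^2},\tag{20}
$$

and the coherent branch cannot continue past $\epsilon=2q^2/\kappa$. This holds for every realization and every $N$. For $q=0.03$, the rewiring level of Ref. [13], it covers all $\kappa>0.12$. At $\kappa=0.2$, for example, the excluded band contains $0.6\le\nu\le0.87$.

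At large degree, part (iii) gives a jump of at least

$$
\min\left\{K,\frac\pi{2\tau}\right\}-\frac{4\gamma}\tau,\tag{21}
$$

located at $\epsilon\le2\gamma$, for every rewiring probability. For $\kappa<\pi/2$ the leading term is $K$. This equals the frequency distance to the incoherent state of the infinite all-to-all network, which is neutrally stable at these thresholds [7].

The order parameter drops as well. If $0<\epsilon\le\pi/2-\kappa$, every locked state has $\epsilon\le\beta\le\pi-\epsilon$. Stable states then obey $\rho\le\gamma/\sin\epsilon$ and, when $\kappa\le0.16$, also $\rho\le2\kappa\langle k^{-1}\rangle+h/\sin\epsilon$. Equation (3) converts these into bounds on $r$. On the ring of degree 10 with $\kappa\le0.16$, $r$ falls from 1 to below 0.58 at $\tau_n$. On WS networks with $p=0.03$ and $k\to\infty$, it is below 0.54 at every fixed $\epsilon$ in this range.

States with defects may lose stability before $\tau_n$, and the inequalities constrain them too. Let $\Delta=\sigma(\omega_0\tau-\alpha_n)$ lie in $(0,\pi/2]$, so that $\beta=\Delta-\kappa\nu$. The derivation of (18) did not use the sign of $\epsilon$. Thus every stable state with $0<\nu<\Delta/\kappa$ has $\nu(\Delta-\kappa\nu)\le\gamma$. Treating $\nu\le\Delta/(2\kappa)$ and $\nu>\Delta/(2\kappa)$ separately, we find no stable state with

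$$
\frac{2\gamma}\Delta<\nu<\frac\Delta\kappa-\frac{2\gamma}\Delta.\tag{22}
$$

At large degree, the whole frequency interval between $\omega_0$ and $\alpha_n/\tau$ is therefore excluded, up to vanishing margins. This interval opens at $\omega_0\tau=\pi/2$ and $3\pi/2$, the values near which Ref. [13] places the transitions. On regular networks with $\kappa\le0.16$, Result 2 says more: no continuous family of exponentially stable locked states, with any defects, passes from $\cos\Omega\tau>0$ to $\cos\Omega\tau<0$.

Within the phases, Eqs. (6) and (8) give

$$
(\Omega-\omega_0)\sin2\Omega\tau\le2K\gamma.\tag{23}
$$

Up to this error, $\Omega$ lies above $\omega_0$ in the first half of each interval $\alpha_n<\Omega\tau<\alpha_{n+1}$ and below it in the second half. This agrees with the sawtooth form of the measured frequency [13].

The intermediate phase does contain stable locked states, by an argument of the kind used for symmetric delayed networks [20]. Let $\cos\omega_0\tau=-1$ and $\kappa\le1$, and let $\phi$ minimize $\rho$. Then $\theta=\omega_0t+\phi$ solves (1), and $\rho<0$ because $\rho$ has zero mean over all phases. Here $B$ is symmetric, and $\Gamma-B$ is positive semidefinite, being congruent to the Hessian of $\rho$.

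A zero $\lambda=x+i\omega$ of $f$ with $x>0$ and unit null vector $v$ would satisfy $\lambda+c=be^{-\lambda\tau}$. Here $c=v^*\Gamma v$ and $b=v^*Bv$ are real, with $c\ge b$ and $|b|\le K$. The imaginary part gives $|\omega|\le\kappa e^{-x\tau}|\omega|$, so $\omega=0$. The real part then gives $x\le K(1-e^{-x\tau})<x$, which is impossible.

A continuous transition could still occur through a small oscillating or chaotic attractor. The last result addresses this. Let $k_{\min}$ be the smallest degree.

**Result 5.** *Let $D=0$, and let $0<\delta<\pi/2$ satisfy $\kappa\sin\delta\le0.16$ and $\cos\delta\ge4\langle k\rangle/k_{\min}^2$. Suppose $h\tan\delta<\epsilon\le1$. For the random initial histories of Section II B, the probability is zero that*

$$
|\psi_{ij}(t)-\alpha_n|\le\delta\pmod{2\pi}\quad\text{on all edges and for all }t\ge0.\tag{24}
$$

*Proof.* Modify the coupling function outside the arc (24) by clipping its derivative $\cos\psi$ to $[-\sin\delta,\sin\delta]$. The new function is $C^1$ and periodic, and its linearization has $\tau L\le0.16$ everywhere. The proof of (16) therefore applies to the modified system. A trajectory obeying (24) solves both systems, so it suffices to show that it violates (16).

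Let $x_{ij}\in[-\delta,\delta]$ represent $\sigma(\psi_{ij}-\alpha_n)$, and put $z_i=k_i^{-1}\sum_ja_{ij}(1-\cos x_{ij})$. Equation (1) becomes $\sigma\dot\theta_i=\sigma\omega_0-K+Kz_i$. For $t\ge\tau$,

$$
\beta_i:=\sigma[\theta_i(t)-\theta_i(t-\tau)-\alpha_n]=\epsilon+K\int_{t-\tau}^tz_i\,ds\in(0,1.16].
$$

By definition, $x_{ij}+x_{ji}=\beta_i+\beta_j$ modulo $2\pi$. Both sides lie in $(-\pi,\pi)$, so they are equal. Consequently

$$
-\cos\psi_{ij}-\cos\psi_{ji}=\int_{-x_{ji}}^{x_{ij}}\cos x\,dx\ge(\beta_i+\beta_j)\cos\delta .
$$

Let $z=\langle1-\cos x_{ij}\rangle_e$, and let $\bar z$ be its average over $[0,T]$. By (5), the time average of $\operatorname{tr}\Gamma/(NK)$ is at most

$$
-(\epsilon+\kappa\bar z)\cos\delta+h\sin\delta+O(1/T).
$$

Since $\sin^2x\le2(1-\cos x)$,

$$
\frac{2\tau\|B\|_F^2}{NK}\le\frac{4\kappa\langle k\rangle}{k_{\min}^2}\,z\le\kappa z\cos\delta .
$$

The left side of (16) is thus at most $NK(h\sin\delta-\epsilon\cos\delta)<0$. $\square$

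On a regular network of degree at least five we may take $\sin\delta=\min\{0.6,\,0.16/\kappa\}$, independently of $N$. The in-phase state at threshold is the center of the region (24). A compact, Lyapunov-stable invariant set strictly inside it would retain a set of initial phases of positive measure. So no such attractor exists for any $0<\epsilon\le1$, whether periodic, quasiperiodic or chaotic.

## IV. Conclusion

We obtained necessary conditions for the stability of arbitrary locked states of the delayed Kuramoto model. They prove that the coherent branch ends discontinuously on all regular networks, on WS networks of degree at least four with $q<\min\{0.05,K\tau/4\}$, and on WS networks of large degree with any rewiring probability. They also locate the jump, fix its upward direction and bound its size uniformly in $N$. For small-world networks and rings, the previous evidence was numerical [13–15].

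Several observations of Refs. [13,14] remain unproved. Our bounds show that $r$ drops, but not that it vanishes in the intermediate phase. They do not give strict monotonicity of the frequency, hysteresis, or the delay at which a particular defect pattern is lost. At degree 10 and $K\tau$ of order one, the bound (20) is positive but small, and a sharp value of the jump there is still open.

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] F. A. Rodrigues, T. K. D. Peron, P. Ji, and J. Kurths, Phys. Rep. **610**, 1 (2016).

[3] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[4] R. K. Esfahani, F. Shahbazi, and K. A. Samani, Phys. Rev. E **86**, 036204 (2012).

[5] H. G. Schuster and P. Wagner, Prog. Theor. Phys. **81**, 939 (1989).

[6] E. Niebur, H. G. Schuster, and D. M. Kammen, Phys. Rev. Lett. **67**, 2753 (1991).

[7] M. K. S. Yeung and S. H. Strogatz, Phys. Rev. Lett. **82**, 648 (1999).

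[8] M. Y. Choi, H. J. Kim, D. Kim, and H. Hong, Phys. Rev. E **61**, 371 (2000).

[9] D. Métivier and S. Gupta, arXiv:1808.10436.

[10] M. G. Earl and S. H. Strogatz, Phys. Rev. E **67**, 036204 (2003).

[11] K. Dénes, B. Sándor, and Z. Néda, Commun. Nonlinear Sci. Numer. Simul. **93**, 105505 (2021).

[12] A. E. D. Barioni, A. N. Montanari, and A. E. Motter, arXiv:2608.10076.

[13] S. Ameli, F. Shahbazi, M. Karimian, and T. Malakoutikhah, arXiv:1705.07875.

[14] S. Ameli, M. Karimian, and F. Shahbazi, Chaos **31**, 113125 (2021).

[15] S. Ameli, E. Mahdavi, M. Zarei, and F. Shahbazi, arXiv:2502.00884.

[16] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).

[17] R. D. Driver, J. Differential Equations **21**, 148 (1976); C. Chicone, J. Differential Equations **190**, 364 (2003).

[18] D. Topaj and A. Pikovsky, Physica D **170**, 118 (2002); A. Pikovsky, arXiv:2603.25431.

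[19] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993), Chap. 7.

[20] C. M. Marcus and R. M. Westervelt, Phys. Rev. A **39**, 347 (1989).
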